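\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defn}{Definition}
\newtheorem*{problem}{Problem}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SM}{\overline{\mathcal{M}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
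\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lev}{lev}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}

\begin{document}
\title{Proper moduli spaces of reduced pointed curves of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the open substacks of the stack of all reduced $n$-pointed curves of arithmetic genus one which admit a proper good moduli space (an adequate one, in mixed characteristic). No restriction is placed on the singularities, on the position of the marked points, or on the automorphism groups. The answer is a finite set of combinatorial stability conditions, and it is the same over $\Z$ as over $\mathbb{C}$. For Gorenstein curves with smooth markings we give the list in closed form. In particular, Smyth's stacks $\SM_{1,\A}(m)$ extend to proper stacks over $\Z$, and these are Deligne--Mumford exactly when $m\geq 4$.
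\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Why allow automorphisms?}
Much of what is known about alternative compactifications of $\M_{1,n}$ goes back to the following result.

\begin{thm}[Smyth \cite{S1}]
For $1\leq m<n$ and rational weights $\A\in(0,1]^n$, the $(m,\A)$-stable curves form a proper irreducible Deligne--Mumford stack $\SM_{1,\A}(m)$ over $\Z[1/6]$.
\end{thm}

An $(m,\A)$-stable curve is Gorenstein, its markings are smooth, and its automorphism group is finite. Bozlee, Kuo and Neff \cite{BKN} found all compactifications over $\Z[1/6]$ with these three properties and distinct markings, and Blankers and Bozlee \cite{BB} allowed the markings to collide. Smyth \cite{S2} classified compactifications with arbitrary singularities, in every genus, provided that each rational component has at least three distinguished points. That hypothesis already excludes $2$-stable curves.

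On the walls between such moduli problems one meets curves with infinite automorphism groups. The stack is then no longer proper, and one asks instead for a proper moduli space. Battistella, Di Lorenzo and Pernice \cite{BDP} recently determined, in characteristic zero, which open substacks of the stack of log-canonically polarized Gorenstein curves with distinct smooth markings have one: they are the interpolating stacks of \cite{BKN}. This is the closest earlier result to ours. However, the GIT semistable loci of Polishchuk \cite{P} contain curves which are non-Gorenstein and have infinitely many automorphisms, so they appear in none of these lists. We are led to the following question.

\begin{problem}
Let $\U_{1,n}$ be the stack of all reduced, connected, proper curves of arithmetic genus one with $n$ marked points, not necessarily smooth or distinct. Which open substacks of $\U_{1,n}$ have a proper moduli space?
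\end{problem}

We solve this problem over $\Z$. The answer is phrased in terms of \emph{tropical curves}, that is, stable metric graphs $\Gamma$ of genus one with $n$ labelled legs. We count the legs as edges of infinite length. The \emph{core} of $\Gamma$ is its vertex of genus one or its unique cycle, and the \emph{radius} $\lambda(x)$ of a point is its distance from the core. The radii of the vertices cut the complement of the core into \emph{annuli}, the last of which is unbounded. Following \cite{RSW}, we consider the \emph{radial graph} of $\Gamma$: the underlying graph, with its vertices ordered by radius (ties are allowed). A \emph{contraction} of radial graphs shrinks some bounded annuli and some edges of the core to length zero.

If a family of smooth curves has tropical curve $\Gamma$, then each finite nonempty subset $V\subset\Gamma$ determines a reduced limit $C_V$, with one component for each point of $V$. A stability condition must say which subsets are allowed.

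\begin{defn}[Cell]
A \emph{face} of $\Gamma$ is a vertex, or a closed edge not contained in the core. A face lies \emph{beyond} an edge $e$ if it is contained in the subtree rooted at the outer endpoint of $e$. A \emph{pattern} is a pair $(S,L)$ of sets of faces, with $S\neq\emptyset$, such that no member of $S\cup L$ lies beyond an edge belonging to $L$. A \emph{placement} of $(S,L)$ is a choice of points $x_a\in a$ for $a\in S$ and $y_b\in b$ for $b\in L$ such that
\begin{itemize}
\item[(1)] the $x_a$ all have the same radius $\delta$, and
\item[(2)] the $y_b$ all have radius at least $\delta$.
\end{itemize}
We write $[S,L]$ for the collection of the resulting subsets $\{x_a\}\cup\{y_b\}$ of $\Gamma$. If it is nonempty, we call it a \emph{cell}.
\end{defn}

For example, let $\Gamma$ have a genus one vertex carrying leg $3$, joined by an edge of length $\ell$ to a vertex $u$ carrying legs $1$ and $2$. For $S=\{\text{leg }3\}$ and $L=\{u\}$ the cell is a segment $0\leq\delta\leq\ell$. Its endpoints give an elliptic curve with a rational tail and a tacnodal curve. Its interior gives a cuspidal curve with a transversal line through the cusp, on which $\mathbb{G}_m$ acts.

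The set of cells depends only on the radial graph, and a contraction $c$ acts on cells by $c[S,L]=[cS,cL]$ (Lemma \ref{L:cells}).

\begin{defn}[Stability condition]
A \emph{stability condition} $\sigma$ assigns a cell $\sigma(G)$ to every radial graph $G$, in such a way that $\sigma(G')=c\,\sigma(G)$ for every contraction $c\colon G\to G'$. We let $\SM_{1,n}(\sigma)\subset\U_{1,n}$ be the locus of all limits $C_V$ with $V\in\sigma(\Gamma)$.
\end{defn}

\begin{mainresult}
Let $n\geq1$, and work over $B=\Spec\Z$, or over the spectrum $B$ of any subring of $\Q$ or any field.
\begin{itemize}
\item[(1)] For every stability condition $\sigma$, the locus $\SM_{1,n}(\sigma)$ is an irreducible open substack of $\U_{1,n}$ containing $\M_{1,n}$. It has affine diagonal and an adequate moduli space which is proper over $B$.
\item[(2)] Every nonempty open substack $\X\subset\U_{1,n}$ with an adequate moduli space proper over $B$ equals $\SM_{1,n}(\sigma)$ for a unique $\sigma$. (Over a field of positive characteristic, we assume here that $\X$ has affine diagonal.)
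\item[(3)] The stack $\SM_{1,n}(\sigma)$ is proper if and only if every cell $\sigma(G)$ has one member, and then it is Deligne--Mumford where $6$ is invertible. Every $\SM_{1,n}(\sigma)$ contains a proper one.
\end{itemize}
\end{mainresult}

For Gorenstein curves with smooth markings the list can be written out. A \emph{sign function} on a partially ordered set is a map $f$ to $\{-,0,+\}$ such that $a<b$ implies $f(a)=-$ or $f(b)=+$. Order the partitions of $[n]=\{1,\dots,n\}$ with finer partitions larger, and the subsets by inclusion. Let $P_I$ be the partition consisting of $I$ and singletons. A \emph{sign pair} $(q,w)$ consists of a sign function $q$ on partitions with $q\geq0$ on the discrete partition, and a sign function $w$ on $\{I\neq\emptyset: q(P_I)\geq0\}$ with $w\leq0$ on singletons.

As in \cite{BKN}, an elliptic $l$-fold point $p$ of a Gorenstein curve defines a partition $\lev(p)$, which groups the markings according to the branch leading to them. The minimal elliptic subcurve $Z$ defines a partition $\lev(Z)$, which groups them according to the point of $Z$ at which they, or the tails carrying them, are attached.

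\begin{theorem}\label{T:gorenstein}
The stacks $\SM_{1,n}(\sigma)$ which consist of Gorenstein curves with smooth markings correspond bijectively to sign pairs. The stack attached to $(q,w)$ consists of those Gorenstein curves with smooth markings which are admissible (Definition \ref{D:admissible}) and satisfy
\begin{itemize}
\item[(1)] $q(\lev Z)\geq0$, and $q(\lev p)\leq0$ if $p$ is an elliptic $l$-fold point;
\item[(2)] $w(I)\leq0$ if the markings in $I$ coincide;
\item[(3)] $w(I)\geq0$ if $I$ is the set of markings on a rational tail.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C:smyth}
The stack $\SM_{1,\A}(m)$ extends uniquely to an open substack of $\U_{1,n}$ which is proper over $\Z$. The extension is Deligne--Mumford if $m\geq4$. It fails to be Deligne--Mumford exactly at the prime $2$ if $m=3$, and exactly at $2$ and $3$ if $m\leq2$.
\end{corollary}

\begin{remarks}
(1) Sign pairs without zeros give the stacks of \cite{BB}. Those with $w=-$ on singletons and $w=+$ elsewhere give the stacks of \cite{BDP}. The walls in $m$ and $\A$ correspond to $q(P)=\operatorname{sign}(|P|-m)$ and $w(I)=\operatorname{sign}(\sum_{i\in I}a_i-1)$. Integral models for $m=n-1$ were constructed by Lekili and Polishchuk \cite{LP}.

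(2) Since stability conditions do not depend on $B$, every solution of the Problem over $\mathbb{C}$ comes from a unique solution over $\Z$.

(3) The moduli spaces are algebraic spaces, and they need not be projective \cite{BDP}. As with the extremal assignments of \cite{S2}, the general stability conditions are specified by finitely many combinatorial rules; we list them in closed form only in the situation of Theorem \ref{T:gorenstein}.
\end{remarks}

\subsection{Outline of results}
Section 2 describes the reduced limits of a family of smooth curves, and the isotrivial specializations among them. In Section 3 we cover $\SM_{1,n}(\sigma)$ by saturated open substacks which are quotients of separated stacks by tori. The torus rescales the Hodge line and some of the cotangent lines. Passing to the coarse space of the separated stack removes all wild automorphisms, and the convexity of cells then allows us to apply the existence theorem of \cite{AHH}. Section 4 proves the classification, and Section 5 treats the Gorenstein case.

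The idea of encoding a moduli problem by data on graphs compatible with contractions is due to Smyth \cite{S2}, and its radial form to \cite{RSW,BKN}. The computation in Lemma \ref{L:contraction} follows Hu and Li \cite{HL}; residues are used to construct Gorenstein contractions in \cite{NW}. Tori rescaling cotangent lines are central to \cite{P}. The description of models of a curve by finite sets of valuations is classical.

\subsection{Notation}
A \emph{curve} is a geometric point of $\U=\U_{1,n}$. This stack is algebraic and locally of finite type over $B$, with quasi-compact separated diagonal \cite[Appendix B]{S2}. A point of a curve is \emph{distinguished} if it is marked or singular, and so are the points above it on the normalization.

The letter $R$ denotes a valuation ring over $B$, of any nonzero rank, with algebraically closed fraction field $K$, residue field $k$, valuation $v$ and value group $\Lambda$. Thus $R$ is strictly henselian and $\Lambda$ is divisible. An \emph{extension} of valuation rings is a local inclusion. A \emph{model} of $\xi\in\M_{1,n}(K)$ is an extension of $\xi$ to an $R$-point of $\U$. We freely use the fact that the valuative criteria for separatedness and properness may be tested on $K$-points of a dense open substack.

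An adequate moduli space $\X\to X$ is surjective and universally closed. Each geometric fibre contains a unique closed point, called \emph{polystable}, and the reduced identity component of its automorphism group is reductive \cite[\S\S5, 9]{A2}. Good moduli spaces and coarse moduli spaces are adequate, and in characteristic zero adequate moduli spaces are good.

\section{Geometry of reduced curves of genus one}
\subsection{Singularities and automorphisms}
The singularities of a curve $C$ have genus at most one, and at most one of them has genus one. A point of genus zero is a union of coordinate axes. At a point of genus one, the complete local ring is cut out of that of a union of axes by one equation
\begin{equation}\label{E:crimp}
\textstyle\sum_i c_if_i'(0)=0,
\end{equation}
where $f_i$ is the restriction of $f$ to the $i$th branch \cite[Appendix A]{S1}. We call the branches with $c_i\neq0$, and the components carrying them, \emph{essential}. They form an elliptic $l$-fold point, to which the other branches are attached transversally. The Gorenstein singularities are the nodes and the genus one points all of whose branches are essential.

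\begin{definition}\label{D:admissible}
A curve is \emph{presemistable} if every rational component of its normalization has at least two distinguished points. A rational component with exactly two is \emph{two-pointed}. A presemistable curve is \emph{admissible} if every two-pointed component is essential or carries a smooth marked point.
\end{definition}

Let $d(C)$ be the number of inessential two-pointed components, increased by one if there are essential components and all of them are two-pointed.

\begin{lemma}\label{L:aut}
The group $\Aut(C)$ is affine. If $C$ is not presemistable, then $\Aut(C)^0_{\rm red}$ is not reductive. If $C$ is presemistable, then $\Aut(C)$ has dimension $d(C)$, and it is smooth in characteristic different from $2$ and $3$.
\end{lemma}
\begin{proof}
An automorphism of the normalization which fixes the distinguished points descends to $C$ if and only if it scales the tangent lines of all essential branches by the same factor. These automorphisms have finite index in $\Aut(C)(k)$. This gives affineness and the dimension. On a rational component with one distinguished point, the translations descend and form a normal unipotent subgroup of $\Aut(C)^0_{\rm red}$.

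A derivation of a reduced ring preserves its minimal primes. Hence a vector field on $C$ restricts to every union of branches, and it vanishes at the origin of each transversal branch. In characteristic different from $2$ and $3$, it vanishes at the origins of the essential branches and has the same derivative on each \cite[Proposition 2.3]{S1}. So the Lie algebra has dimension at most $d(C)$.
\end{proof}

\subsection{Cells}
We allow tropical curves with lengths in any value group $\Lambda$, whose points are then those at distances in $\Lambda$ from the vertices. An edge off the core is determined by the set $I$ of legs to which it leads, and we denote it by $e_I$. A point $y\neq x$ lies \emph{beyond} $x$ if $x$ is on the path from the core to $y$. Reducing lengths modulo a proper convex subgroup of $\Lambda$ gives a map $c\colon\Gamma\to c\Gamma$, which we call a \emph{reduction}. It induces a contraction of radial graphs, and every contraction arises in this way.

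A \emph{configuration} is a finite nonempty subset $V\subset\Gamma$. Its \emph{order type} is the radial graph obtained by attaching a new leg at each point of $V$. Let $\delta(V)$ be the least radius of a point of $V$, and call the points of $V$ of this radius \emph{inner}. We say that $V$ is \emph{admissible} if each of its points which is not a vertex lies off the core, and either is inner or has no point of $V$ beyond it.

For admissible $V$, the smallest faces containing the inner points and the other points form a pattern $(S_V,L_V)$. Put $\langle V\rangle=[S_V,L_V]$, and call two admissible configurations \emph{equivalent} if they have the same pattern. Let $d(V)$ be the number of points of $V$ which are neither inner nor vertices, increased by one if no inner point is a vertex.

\begin{lemma}\label{L:cells}
Let $\Pi=[S,L]$ be a cell.
\begin{itemize}
\item[(1)] Every $V\in\Pi$ is admissible and satisfies $\langle V\rangle\subset\Pi$.
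\item[(2)] The $V$ with $\langle V\rangle=\Pi$ form a single equivalence class. We call them the \emph{general} members of $\Pi$. All other members have smaller $d$.
\item[(3)] For a reduction $c$, we have $[cS,cL]=\{cV:V\in\Pi\}$, and every member of this cell is the image of a general member of $\Pi$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) A point of $V$ which is neither inner nor a vertex is $y_b$ for an edge $b\in L$, so nothing lies beyond it. If we move the points of $V$ to another placement of $(S_V,L_V)$, carrying the labels $x_a,y_b$ along, we obtain a placement of $(S,L)$.

(2) Let $[\alpha_a,\beta_a]$ be the range of $\lambda$ on a face $a$, and put $\alpha=\max_{a\in S}\alpha_a$ and $\beta=\min_{a\in S\cup L}\beta_a$. The placements form the polyhedron
\begin{equation}\label{E:poly}
\alpha\leq\delta\leq\beta,\qquad \max(\delta,\alpha_b)\leq\lambda(y_b)\leq\beta_b\quad(b\in L).
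\end{equation}
Choose first $\delta$ and then each $\lambda(y_b)$ in the interior of its interval, whenever that interval is not a point, and let $V$ be the resulting configuration. Labelled points which coincide, lie at a vertex, or are inner in this placement do so in every placement. Hence $\Pi\subset\langle V\rangle$. In passing from $V$ to another placement of $(S_V,L_V)$, vertices stay fixed and inner points stay inner. The pattern changes only if a point reaches a vertex or becomes inner, and in either case $d$ drops.

(3) The pair $(cS,cL)$ is a pattern. Each nonempty interval in \eqref{E:poly} surjects onto its reduction, and so does its interior if it is not a point.
\end{proof}

Membership in $[S,L]$ depends only on the order type. Since $\Lambda$ is densely ordered, the order types which occur on $\Gamma$ depend only on its radial graph $G$. We may therefore speak of the cells of $G$, and (3) shows that contractions act on them. Note also that for $V$ general, the placements of $(S_V,L_V)$ form a polyhedron of dimension $d(V)$ whose relative interior gives the general members.

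\subsection{Reduced limits}
Let $\SM^{\rm rad}_{1,N}$ be the toroidal modification of $\SM_{1,N}$ obtained by subdividing its cones according to radial graphs \cite[\S3]{RSW}. This construction makes sense over $\Z$. The result is smooth and proper, and its strata are indexed by radial graphs. They are irreducible, being fibred in tori over the strata of $\SM_{1,N}$.

\begin{lemma}[Contraction lemma]\label{L:contraction}
Let $D$ be the sum of a nonempty set of the markings $p_{n+1},\dots,p_N$. The forgetful map $\M_{1,N}\to\M_{1,n}$ extends to a morphism $\Phi_D\colon\SM^{\rm rad}_{1,N}\to\U$. On fibres, it contracts each maximal connected subcurve disjoint from $D$ to a point of the same genus. If the core is contracted, the essential components are those of least radius among the components meeting $D$.
\end{lemma}
\begin{proof}
Let $\pi\colon\C\to U$ be the stable curve over a small \'etale chart, and let $\omega$ generate $\pi_*\omega_\pi$. On the universal curve over $\SM_{1,N}$, the divisor of $\omega$ is the reduced sum of the divisors swept out by rational tails. Indeed, a general such tail is the exceptional curve of a blow-up at a smooth point. So, near a marking in $D$ on a component $x$, the section $\omega$ is $t_x$ times a generator, where $t_x$ is the product of the smoothing parameters between $x$ and the core. By radial alignment one of these $t_x$, say $t$, divides the others.

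The connecting map $\pi_*(\OO(jD)/\OO)\to R^1\pi_*\OO\simeq\OO_U$ equals $t\cdot r$, where
\[
r(f)=\textstyle\sum_{s\in D}\Res_s(f\omega/t).
\]
The map $r$ is surjective for $j\geq1$, and $t$ is not a zero divisor. Thus $A_j=\pi_*\OO(jD)$ is an extension of the subbundle $\ker r$ by $\OO_U$. It is locally free, and its fibre at a point with stable curve $C^s$ is the kernel of $r$ on $H^0(C^s,\OO(jD))$. For $j\geq2$ we have $A_j/A_{j-1}=\pi_*(\OO(jD)|_D)$. Hence $A=\bigoplus A_j$ is generated in degrees at most three, and $A_2$ generates $\OO(2D)$. We obtain a flat projective family $\Proj A$ with a map from $\C$, and we mark the images of $p_1,\dots,p_n$.

Its fibre is the spectrum of $\{f\in\OO(C^s\setminus D):r(f)=0\}$, completed by the smooth points $D$. Without the condition $r(f)=0$, this is the contraction of the subcurves disjoint from $D$ to unions of axes. If $D$ meets the core, the condition holds automatically by the residue theorem. Otherwise $\omega/t$ vanishes on the components meeting $D$, except for those of least radius. On such a component $x$ it is regular and nonzero away from the inward node, so it equals $d(1/\tau_x)$ for a coordinate $\tau_x$ centred at that node. The residue theorem gives $r(f)=\sum_x(\partial f/\partial\tau_x)(0)$, which has the form \eqref{E:crimp}.
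\end{proof}

Every singularity of genus at most one occurs on a fibre of some $\Phi_D$, and so is smoothable. A reduced curve with smoothable singularities is smoothable, and forgetting the markings is flat. Hence $\M_{1,n}$ is dense in $\U$, and $\U$ is irreducible.

The \emph{type} of a curve is the bipartite graph whose vertices are the components of the normalization and the distinguished points of the curve, with one edge for each distinguished point of the normalization. We also record the genera of the components and points, the positions of the markings, and the essential components. The \emph{type} of $(\Gamma,V)$ is defined in the same way from the points of $V$, the connected components of $\Gamma\setminus V$ (the \emph{regions}), and the directions at points of $V$. If $\delta(V)>0$, the inner points are recorded as essential.

\begin{proposition}[Reduced limits]\label{P:limits}
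Let $\xi=(E,p_1,\dots,p_n)\in\M_{1,n}(K)$, and let $\Gamma$ be the tropical curve of its stable model. Configurations $V\subset\Gamma$ correspond bijectively to models $\C_V$ of $\xi$ with presemistable special fibre $C_V$, and the following hold.
\begin{itemize}
\item[(1)] $C_V$ has the type of $(\Gamma,V)$. In particular, $C_V$ is admissible if and only if $V$ is, and then $d(C_V)=d(V)$.
\item[(2)] The formation of $\C_V$ commutes with extension of $R$. If $\p\neq0$ is a prime and $c$ is the corresponding reduction, then $\C_V\otimes R_\p=\C_{cV}$.
\item[(3)] Admissible $V,V'\subset\Gamma$ are equivalent if and only if $C_V\simeq C_{V'}$.
\item[(4)] Let $\omega$ generate the Hodge line of the stable model. Then $H^1(\C_V,\OO)^\vee$ is generated by $\omega/t$, where $v(t)=\delta(V)$. If $p_i$ is a smooth point of $C_V$ on the component $x$, the cotangent line at $p_i$ is generated by $\omega/t_x$, where $v(t_x)=\lambda(x)$.
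\end{itemize}
\end{proposition}
\begin{proof}
The local rings of a model at the generic points of its special fibre are valuation rings of $K(E)$. As the special fibre is reduced, a rational function is regular wherever it is regular on the generic fibre and at these points. It follows that the valuations determine the model. Indeed, two models with the same valuations share an open set meeting every component of the special fibre. Sections through this set give a divisor which is ample on both models and has the same section ring on both.

Given $V$, choose for each $x\in V$ a $K$-point of $E$ whose addition attaches a new leg at $x$. Let $D$ be the sum of these points, and define $\C_V$ by means of $\Phi_D$. The valuation of the component $x$ depends only on $x\in\Gamma$, so $\C_V$ is well defined and determines $V$. By stability, each region contains the core, or contains a leg, or has at least two boundary directions. So the regions correspond to the distinguished points of $C_V$. This shows that $C_V$ is presemistable and proves (1), while (2) holds by construction.

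Conversely, any model is dominated by a semistable one \cite{T}. After adding enough markings, it is therefore given by some $\Phi_D$, and corresponds to a set $V$ of vertices in a graph obtained from $\Gamma$ by attaching trees. If $V\not\subset\Gamma$, a point of $V$ farthest from $\Gamma$ gives a rational component with only one distinguished point.

For (3), suppose that $V$ and $V'$ are equivalent. The two curves have the same normalization and the same identifications of distinguished points. For an inner vertex $x$, the differential $d(1/\tau_x)$ is the reduction of $\omega/t$ in both cases, and on two-pointed components it can be rescaled. So the curves are isomorphic. Conversely, the type tells us whether $x\in V$ is inner, whether it is on the core, and the set $I$ of legs beyond it. If $x$ is off the core, it is interior to $e_I$ when two-valent, and is the outer endpoint of $e_I$ otherwise. If $x$ is on the core, it is a vertex and is again determined by $I$. So the type determines the pattern.

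For (4), the group $H^1(\C_V,\OO)$ is the quotient of the principal parts along $jD$ by $A_j$ for large $j$, and $r$ identifies this quotient with $R$. The form $\omega/t_x$ generates the relative differentials on $E$ and at the generic point of $x$, hence also at $p_i$.
\end{proof}

The next lemma lets us study arbitrary specializations through models of smooth curves.

\begin{lemma}\label{L:valuations}
Let $\Y$ be an irreducible algebraic stack, locally of finite type over $B$.
\begin{itemize}
\item[(1)] Points of $\Y$ over $R_\p$ and $R/\p$ which agree over the residue field of $\p$ glue to an $R$-point.
\item[(2)] A point of $\Y$ over any valuation ring or field becomes, after extension, the reduction modulo a prime $\q\neq0$ of an $R$-point which sends $\Spec K$ to the generic point.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), lift both points compatibly to a smooth affine chart, using that the two rings are strictly henselian, and note that $R$ is the preimage of $R/\p$ in $R_\p$. For (2), realize the specialization from the generic point by a valuation ring with sufficiently large residue field. Extend the given valuation to this residue field, compose the two valuations, and apply (1).
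\end{proof}

Together with Proposition \ref{P:limits}(2), this shows that presemistability is stable under generization.

\begin{lemma}[Isotrivial specializations]\label{L:isotrivial}
Let $V\subset\Gamma$ be admissible. An admissible curve $C'$ over $k$ lies in the closure of $C_V$ in $\U_k$ if and only if $C'\simeq C_{V'}$ for an admissible $V'\subset\Gamma$ with $V\in\langle V'\rangle$.
\end{lemma}
\begin{proof}
Suppose that $V\in\langle V'\rangle$. Take an extension $R'$ of $R$ with value group $\Lambda\oplus\Q\epsilon$, where $\epsilon$ is infinitesimal, and let $\p$ correspond to $\Q\epsilon$. By Lemma \ref{L:cells}(3), we have $V=cV''$ with $V''$ equivalent to $V'$. Over the $k$-algebra $R'/\p$, the family $\C_{V''}$ specializes $C_V$ to $C_{V'}$.

Conversely, realize the specialization over a valuation ring containing $k$. Extend $R$ so that its residue field is the fraction field of this ring, and glue the family to $\C_V$. We obtain an extension $R'$ of $R$ and a model $\C_{V''}$ of $\xi$ over $R'$ with special fibre $C'$, such that $cV''=V$. Here $c$ is the identity on radial graphs. Any $V'\subset\Gamma$ with the same pattern as $V''$ is as required.
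\end{proof}

\section{Construction of $\SM_{1,n}(\sigma)$}
Throughout this section $\sigma$ is a stability condition and $\X=\SM_{1,n}(\sigma)$.

\subsection{Definition of the moduli problem}
A curve is a limit of many families. We first check that they agree on whether it is allowed.

\begin{lemma}\label{L:type}
Whether $V$ belongs to $\sigma(\Gamma)$ depends only on the type of $(\Gamma,V)$.
\end{lemma}
\begin{proof}
Let $\Gamma_V$ be $\Gamma$ subdivided at $V$. Call a reduction $c$ \emph{harmless} if it collapses no edge of $\Gamma_V$ meeting $V$, and $c(x)$ is inner only when $x$ is. We claim that then $V\in[S,L]$ if and only if $cV\in[cS,cL]$. One direction is Lemma \ref{L:cells}(3). For the other, $c$ is injective on $V$, and for $x\in V$ and a face $a$ we have $c(x)\in c(a)$ only if $x\in a$. So a placement with underlying set $cV$ lifts to one with underlying set $V$.

Since only the order type matters, we may assume that $\Lambda=\mathbb{R}$. Collapse all bounded edges of $\Gamma_V$ which miss $V$. Each region becomes a star, so the resulting graph is determined by the type. Give length $1$ to the edges leading inward from inner points, and length $2$ to the other bounded edges. This metric is also determined by the type, and it has the same inner points as before.

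Join it to the original metric by a segment in the space of edge lengths of $\Gamma_V$. Radii are linear in the lengths, so the set of inner points is constant along the segment. The order type changes at finitely many times. At such a time it is a harmless reduction of each adjacent order type, as one sees by moving an infinitesimal distance along the segment. So membership in $\sigma$ is constant along the segment.
\end{proof}

\begin{proposition}[Deformation-openness]\label{P:open}
The locus $\X$ is a quasi-compact open substack containing $\M_{1,n}$. The models of $\xi\in\M_{1,n}(K)$ in $\X$ are the $\C_V$ with $V\in\sigma(\Gamma)$. If $V_0\in\sigma(\Gamma)$ is general, then $C_{V_0}$ is the unique closed point in the closure of each such $C_V$ in $\X_k$.
\end{proposition}
\begin{proof}
By Lemma \ref{L:type}, $C_V\in\X$ if and only if $V\in\sigma(\Gamma)$. There are finitely many order types of admissible configurations. So $\X$ is a finite union of images of strata under maps $\Phi_D$, and is constructible and quasi-compact. By Lemma \ref{L:valuations} and Proposition \ref{P:limits}(2), a generization of a point of $\X$ has the form $C_{cV}$ with $V\in\sigma(\Gamma)$, and so lies in $\X$. Thus $\X$ is open. It contains $\M_{1,n}$ because every cell of the one-vertex graph contains the configuration consisting of the vertex.

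By Lemma \ref{L:isotrivial}, every curve in the closure of $C_V$ in $\X_k$ is $C_{V'}$ for some $V'\in\sigma(\Gamma)$ with $V\in\langle V'\rangle$, and every such curve specializes to $C_{V_0}$. If $V$ is general then so is $V'$, and $C_{V'}\simeq C_{V_0}$.
\end{proof}

We call $C_{V_0}$ the \emph{polystable degeneration} of $C_V$.

\subsection{Reduction to a torus quotient}
Let $J\subset[n]$. Call a curve \emph{$J$-framed} if the $p_i$ with $i\in J$ are smooth and every inessential two-pointed component carries one of them. Call a cell $J$-framed if its general members give $J$-framed curves. Let $\X_J\subset\X$ be the set of curves whose polystable degeneration is $J$-framed. By admissibility, the $\X_J$ cover $\X$.

\begin{lemma}
The set $\X_J$ is open.
\end{lemma}
\begin{proof}
It consists of the $C_V$ for which $V\in\sigma(\Gamma)$ and $\sigma(\Gamma)$ is $J$-framed. As in the previous proof, it suffices to show that a reduction of a $J$-framed cell is $J$-framed. A general member of the reduction is $cV$ with $V$ general. The markings in $J$ are smooth on $C_{cV}$, since smoothness is open. A point of $cV$ which is neither inner nor a vertex is the image of such a point of $V$, and so has a leg $i\in J$ beyond it. By admissibility, $p_i$ lies on the corresponding component.
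\end{proof}

Assume that $\X_J$ is nonempty. Let $T=\mathbb{G}_m\times\mathbb{G}_m^J$, and let $\Y\to\X_J$ be the $T$-torsor of \emph{frames}. A frame consists of generators of $H^1(\OO)^\vee$ and of the cotangent lines at the $p_i$ with $i\in J$. For $V$ in a $J$-framed cell, let $h_i(V)$ be the radius of the last point of $V$ on the path from the core to leg $i$, and put
\[
\mu(V)=\bigl(\delta(V),(h_i(V))_{i\in J}\bigr).
\]
Use the pattern of a general member. The last point on the path to leg $i$ is then the same labelled point in all placements, and for each edge $b\in L$ the point $y_b$ is last for some $i\in J$. Hence \emph{$\mu$ is an injective affine function on the polyhedron of placements.}

Fix $\xi$ with $\sigma(\Gamma)$ $J$-framed, and use $\omega$ to identify the frames on $\xi$ with $T(K)$. By Proposition \ref{P:limits}(4),
\begin{equation}\label{E:frame}
\text{a frame $g$ on $\xi$ extends to $\C_V$}\iff v(g)=-\mu(V).
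\end{equation}
So a framed smooth curve has at most one extension in $\Y$, and $\Y$ is separated. Its stabilizers are affine, so its diagonal is finite. By \cite{KM}, it has a separated coarse space $Y$ of finite type over $B$. The torus $T$ acts on $Y$, since coarse spaces commute with flat base change.

Every point of $Y$ has a $T$-equivariant affine \'etale neighbourhood \cite[\S10]{AHR}. The key fact is that one such chart sees all the limits of a given family.

\begin{lemma}\label{L:key}
Let $y\in Y(R)$ have generic point over $\M_{1,n}$. There are an equivariant \'etale map $W\to Y$ with $W$ affine, and a lift $z\in W(R)$ of $y$, with the following property. If $\p\neq0$ is a prime and $g\in T(K)$ satisfies $gy\in Y(R_\p)$, then $gz\in W(R_\p)$.
\end{lemma}
\begin{proof}
Let $\Sigma=\{v(g):gy\in Y(R)\}$. By \eqref{E:frame} and the properness of $\Y\to Y$, this is a translate of $-\mu(\sigma(\Gamma))$. It is a polyhedron, of dimension $d$ say. By Lemma \ref{L:aut}, if $v(g)$ is in its relative interior, then the closed point of $gy$ is fixed by a $d$-dimensional subtorus of $T$.

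Choose $g_0$ with $\gamma_0=v(g_0)$ in the relative interior. Take a chart $W$ at the closed point of $g_0y$, and write a lift of $g_0y$ to $W(R)$ as $g_0z$ with $z\in W(K)$. Let $\Sigma_W=\{v(g):gz\in W(R)\}\subset\Sigma$. If $f_1,\dots,f_s$ are generators of $\OO(W)$ with weights $\chi_1,\dots,\chi_s$, then $\Sigma_W$ is defined by the inequalities
\[
v(f_j(z))+\langle\chi_j,\gamma\rangle\geq0.
\]

We claim that $\Sigma_W=\Sigma$. After extending $R$, we may assume that $\Lambda$ is the additive group of an ordered field. Suppose that $\gamma\in\Sigma\setminus\Sigma_W$, and let $\gamma_1=v(g_1)$ be the last point of $\Sigma_W$ on the segment from $\gamma_0$ to $\gamma$. It lies in the relative interior of $\Sigma$. As $W\to Y$ is \'etale, the closed point of $g_1z$ is fixed by a $d$-dimensional subtorus. So the $j$th inequality is strict at $\gamma_1$ whenever $\chi_j$ is nontrivial on this subtorus. Hence $\Sigma_W$ contains a neighbourhood of $\gamma_1$ in a $d$-dimensional affine space, which must be the affine span of $\Sigma$. This contradicts the choice of $\gamma_1$, and proves the claim. In particular, $z\in W(R)$.

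Finally, suppose that $gy\in Y(R_\p)$. Its underlying model is given by a member of $\sigma(c\Gamma)$, which is $cV$ for some $V\in\sigma(\Gamma)$. Choose $g'$ so that $g'y$ is a frame on $\C_V$. Then $g'z\in W(R)$ and $g/g'\in T(R_\p)$, so $gz\in W(R_\p)$.
\end{proof}

\subsection{Valuative criteria for $\SM_{1,n}(\sigma)$}
We use the following form of \cite[Theorem 4.1]{AHH}: a stack of finite type over $B$, with affine diagonal and linearly reductive stabilizers, has a good moduli space if it is $\Theta$-reductive and has unpunctured inertia. The second condition says that, over a local versal base at a closed point, every connected component of the automorphism group scheme meets the closed fibre. We spell out the first condition below.

\begin{proof}[Proof of parts (1) and (3) of the Main Result]
\leavevmode

\step{1}{The stack $[Y/T]$ is $\Theta$-reductive.}
Let $R_0$ be a discrete valuation ring with fraction field $K_0$, let $y_0\in Y(R_0)$, and let $\rho$ be a cocharacter of $T$. Suppose that $\tau\mapsto\rho(\tau)y_0$ extends over $\mathbb{A}^1_{K_0}$. We must extend it over $\mathbb{A}^1_{R_0}$.

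Apply Lemma \ref{L:valuations}(2) to $y_0$, viewed over the rank two valuation ring $R_0+\tau K_0[\tau]_{(\tau)}$. We obtain a generically smooth $y\in Y(R)$ and primes $\q\subset\p$, such that $y$ reduces to $y_0$ modulo $\q$ and $R_\p/\q$ dominates $K_0[\tau]_{(\tau)}$. Lift $\tau$ to $R$. The point $\rho(\tau)y$ is defined over $R_\q$, and its reduction extends over $R_\p/\q$ by hypothesis. So it lies in $Y(R_\p)$.

Lemma \ref{L:key} gives $z\in W(R)$ with $\rho(\tau)z\in W(R_\p)$. Let $f$ be a function on $W$ of weight $-j<0$ for $\rho$. Modulo $\q$, the value $f(z)$ is algebraic over $K_0$, because $W\to Y$ is \'etale. So it is zero or a unit in $R_\p/\q$. Since it is divisible by $\tau^j$, it is zero. Hence the required extension exists over $\mathbb{A}^1_{R/\q}$. Such extensions are unique because $Y$ is separated, so it descends along the faithfully flat map $R_0\to R/\q$.

\step{2}{The stack $\X$ has an adequate moduli space.}
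The stack $[Y/T]$ has affine diagonal and diagonalizable stabilizers. To check that its inertia is unpunctured, consider a point of a local scheme over $Y$, with closure $Z$ and stabilizer $H$. The subgroup $H\subset T$ is defined over $\Z$, and it fixes $Z$ because $Y$ is separated. As $H$ is the product of a torus and a finite flat group, every connected component of $H\times Z$ meets the closed fibre. Therefore $[Y/T]$ has a good moduli space $X_J$, of finite type over $B$.

The map $\X_J=[\Y/T]\to[Y/T]$ is a coarse moduli map locally on the target, so $\X_J\to X_J$ is an adequate moduli space. The open substack $\X_J\cap\X_{J'}$ contains the polystable degeneration of each of its points, so it is the preimage of an open subspace of $X_J$. Hence the $X_J$ glue to an adequate moduli space $\X\to X$, as in \cite[Proposition 7.9]{A1}.

\step{3}{The space $X$ is proper.}
It suffices to consider $K$-points coming from some $\xi\in\M_{1,n}(K)$. Limits exist because $\sigma(\Gamma)$ is nonempty. Since $\X\to X$ is universally closed, any two limits lift to models of $\xi$ after extending $R$. These models lie in the same $\X_J$, and frames on them give points $y,gy\in Y(R)$. By Lemma \ref{L:key}, these lift to $z,gz\in W(R)$, which have the same image in $\Spec\OO(W)^T$. The map $W\to X$ factors through this quotient, so the two limits agree.

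Each $\X_J$ has affine diagonal and $X$ is separated, so $\X$ has affine diagonal. This proves (1).

\step{4}{Proper substacks.}
If $\X$ is proper, its stabilizers are finite, so every cell $\sigma(G)$ has $d=0$ and has one member. The converse follows from Proposition \ref{P:open} and the valuative criterion. The Deligne--Mumford property follows from Lemma \ref{L:aut}.

For any cell, let $V^-$ be the member obtained by making all coordinates in \eqref{E:poly} minimal. It has $d(V^-)=0$. It does not depend on the pattern, since the proof of Lemma \ref{L:cells} identifies the placements of any pattern with those of the general one, preserving radii. Its formation commutes with contractions. So $G\mapsto\{V^-\}$ is a stability condition, and its stack is a proper open substack of $\X$.
\end{proof}

\section{Classification of open substacks}
In this section $\X\subset\U$ satisfies the hypotheses of part (2) of the Main Result, and $\pi\colon\X\to X$ is its moduli space. Over the generic point of $B$, the diagonal of $\X$ is affine. In positive characteristic this is assumed. In characteristic zero it holds because $X$ is separated, and a good moduli space map from a stack with affine stabilizers and separated diagonal has affine diagonal \cite[\S6]{AHR}.

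\subsection{Admissibility}
\begin{proposition}\label{P:admissible}
Every curve in $\X$ is admissible.
\end{proposition}
\begin{proof}
Polystable curves are presemistable by Lemma \ref{L:aut}, and hence so are their generizations. Suppose that $C\in\X$ is not admissible. It has an inessential two-pointed component $F$, both of whose distinguished points lie over singularities.

If $C$ is irreducible, it is a nodal cubic with all markings at the node. In this case let $\bar C$ be the nodal cubic with all markings at one smooth point.

Otherwise $F$ is attached transversally, at two possibly equal points, to the union of the other components, which contains all the markings. Since $\X$ is open, we may move these two points to general position, smooth all other singularities, and move the markings to smooth points. Then $C$ is nodal and $F$ is an unmarked bridge. In this case let $\bar C$ be obtained by contracting $F$ to a node.

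In either case $C$ lifts to the generic point of $B$, so we may assume that it lies there. Take a smoothing of $\bar C$ in which the node has equation $xy=s$, keeping the markings together in the first case. Pull it back to $k[[a,b]]$ by $s=ab$. We now form a second family over $k[[a,b]]$, with special fibre $C$. In the first case, move all the markings to the section $(x,y)=(a,b)$. In the second, take a small resolution of $xy=ab$.

The two families are isomorphic over the punctured spectrum; in the first case the isomorphism is a translation. In particular, $\bar C$ is a generization of $C$, so both families lie in $\X$. Their scheme of isomorphisms is affine, so its section extends over the origin. This gives $C\simeq\bar C$, which is false.
\end{proof}

\subsection{Recovering the stability condition}
\begin{proof}[Proof of part (2) of the Main Result]
Call $\xi\in\M_{1,n}(K)$ \emph{generic} if it lies over the generic point of $\U$. Such a $\xi$ lies in $\X$. Let $\sigma(\xi)$ be the set of configurations $V\subset\Gamma$ with $C_V\in\X$.

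\step{1}{The set $\sigma(\xi)$ is a cell, whose general members are those with $C_V$ polystable.}
Since $\X\to B$ is universally closed, $\xi$ has a model in $\X$ over some extension of $R$. Its configuration is admissible, and there is an equivalent one in $\Gamma$. So $\sigma(\xi)\neq\emptyset$.

Since $X$ is separated, all $C_V$ with $V\in\sigma(\xi)$ specialize to the same polystable curve $C_0$. By Lemma \ref{L:isotrivial}, each such $V$ lies in $\langle V_0\rangle$ for some $V_0$ with $C_{V_0}\simeq C_0$. By Proposition \ref{P:limits}(3), the cell $\langle V_0\rangle$ does not depend on $V$. Conversely, $\langle V_0\rangle\subset\sigma(\xi)$ by Lemma \ref{L:isotrivial} and openness. This description also shows that the cell is unchanged by extension of $R$.

\step{2}{The cell $\sigma(\xi)$ depends only on the radial graph of $\xi$.}
We first observe that if $C\in\X$ is polystable and $C'$ is a generization of the same type, then $C'$ is polystable. Indeed, the locus $F\subset\X$ where $\dim\Aut>d(C)$ is closed, so $\pi(F)$ is closed. It does not contain $\pi(C)$, since every point of that fibre specializes to $C$. Hence it does not contain $\pi(C')$. But a curve which is not polystable has a polystable degeneration with a larger automorphism group.

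Now let $\xi$ and $\xi'$ be generic, with tropical curves $\Gamma$ and $\Gamma'$ having the same radial graph. Choose $V_1\subset\Gamma$ general in $\sigma(\xi)$, and choose $V_2\subset\Gamma$ with the pattern of a general member of $\sigma(\xi')$. The order type of $V_1\cup V_2$ also occurs on $\Gamma'$. By adding the corresponding markings to $\xi$ and $\xi'$, we obtain two points of the same stratum of some $\SM^{\rm rad}_{1,N}$. Let $\eta$ be the generic point of this stratum, and let $D_1$ and $D_2$ be the sums of the markings attached at $V_1$ and $V_2$.

Each $\Phi_{D_i}(\eta)$ is a generization of a polystable curve of the same type, and so is polystable. Both are limits of one generic curve, by Lemma \ref{L:valuations}(2) applied to $\eta$. By Step 1, $V_1$ and $V_2$ have the same pattern. We may therefore write $\sigma(G)$ for $\sigma(\xi)$.

\step{3}{The assignment $\sigma$ is a stability condition.}
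Every contraction $c\colon G\to G'$ arises from a generic $\xi$ and a prime $\p\neq0$. To see this, take a monomial valuation with values in $\Q\oplus\Q\epsilon$ along the stratum of $G$. Openness of $\X$ gives $c\,\sigma(G)\subset\sigma(G')$.

Conversely, let $V'\in\sigma(G')$, and consider $\C_{V'}$ over $R_\p$. Since $\X\to B$ is universally closed, its special fibre extends to a point of $\X$ over an extension of $R/\p$. After extending $R$ accordingly, Lemma \ref{L:valuations}(1) gives a model $\C_V$ in $\X$ with $cV=V'$.

\smallskip
Finally, every presemistable curve is, after extension of its ground field, a limit $C_V$ of some generic $\xi$. It lies in $\X$ if and only if $V\in\sigma(\Gamma)$. So $\X=\SM_{1,n}(\sigma)$, and $\sigma$ is unique by Proposition \ref{P:open}.
\end{proof}

\section{Gorenstein curves with smooth markings}
Let $O(\delta)$ be the set of points of $\Gamma$ of radius $\delta$ if $\delta>0$, and the set of vertices of the core if $\delta=0$. The curve $C_V$ is Gorenstein with smooth markings exactly when every region has one of three forms: a tree with one boundary direction, a bounded open segment, or the set $\{\lambda<\delta(V)\}$. Equivalently,
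\begin{itemize}
\item[(a)] $V\supset O(\delta(V))$, and
\item[(b)] $V$ contains each vertex of radius greater than $\delta(V)$ which has a point of $V$ beyond it.
\end{itemize}
The edges $e_I$ crossing an annulus define a partition of $[n]$. These partitions increase strictly as one moves outward, ending with the discrete partition. For $C_V$, the partitions $\lev(p)$ and $\lev(Z)$ are those found just inside and just outside the radius $\delta(V)$.

\begin{proof}[Proof of Theorem \ref{T:gorenstein}]
\leavevmode

\step{1}{A sign pair defines a stability condition.}
Extend $w$ by $+$ to all nonempty subsets. Give the edge $e_I$ the sign $w(I)$, and give each annulus the sign of its partition. Let $\alpha$ be the radius at which the negative annuli end, and $\beta\leq\infty$ the radius at which the positive ones begin. At most one annulus lies between them. For $\delta\in[\alpha,\beta]$ and a choice of a point $y_e$ on each closed edge $e$ of sign zero, put
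\[
V(\delta,y)=O(\delta)\cup\bigl(\{y_e\}\cup\{\text{outer endpoints of positive edges}\}\bigr)_{\lambda\geq\delta},
\]
where the subscript means that we keep only the points of radius at least $\delta$.

These are exactly the configurations of the curves in the theorem. Indeed, condition (1) says that $\delta\in[\alpha,\beta]$. Given (a), (b) and admissibility, condition (2) says that $V$ contains the outer endpoint of each positive edge reaching past $\delta$. Condition (3) says that each non-inner point of $V$ is an interior point or the outer endpoint of a non-negative edge. Conversely, $V(\delta,y)$ satisfies (b) and is admissible, because the edges preceding a non-negative edge are positive and those beyond an edge of sign zero are negative.

The $V(\delta,y)$ form a cell. For $S$, take the edges crossing the annulus of sign zero if $\alpha<\beta$, and the smallest faces containing the points of $O(\alpha)$ if $\alpha=\beta$. For $L$, take the edges of sign zero and the outer endpoints of the positive edges, among the edges reaching past $\alpha$.

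A reduction $c$ preserves the signs of the surviving annuli and edges, maps $[\alpha,\beta]$ onto the corresponding interval, and maps $O(\delta)$ onto $O(c\delta)$. A collapsed non-negative edge maps to a vertex of the core or to the outer endpoint of a positive edge. Hence $cV(\delta,y)=V(c\delta,cy)$, and we have a stability condition.

\step{2}{Every stability condition satisfying (a) and (b) arises from a unique sign pair.}
Write $\sigma(G)=[S,L]$, and let $[\alpha,\beta]$ be the range of $\delta$. Label an annulus $-$, $0$ or $+$ according as it lies below, within or above this range. By (a), every point of radius strictly between $\alpha$ and $\beta$ is interior to an edge in $S$. So at most one annulus has label $0$.

Label an edge $e$ reaching past $\alpha$ by $+$ if a member of $L$ lies beyond it, by $0$ if $e\in L$, and by $-$ otherwise. This does not depend on the pattern. Indeed, the label records whether all, some but not all, or none of the $V\in\sigma(G)$ with $\delta(V)=\alpha$ have a point of radius greater than $\max(\alpha,\alpha_e)$ on or beyond $e$. Contractions preserve the labels of the surviving annuli, and of the edges which still reach past $\alpha$.

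For a chain of partitions, let $G(P_1,\dots,P_r)$ be the radial graph whose core is a vertex and whose annuli have these partitions and the discrete one. By contracting to $G(P)$, we see that the label of an annulus depends only on its partition $P$; call it $q(P)$. The graphs $G(P,P')$ show that $q$ is a sign function, and the unbounded annulus is never negative.

An edge $e_I$ reaching past $\alpha$ crosses an annulus whose partition $P$ contains $I$ and has $q(P)\geq0$. Then $P\leq P_I$, so $q(P_I)\geq0$. The contractions
\[
G\to G(P)\leftarrow G(P,P_I)\to G(P_I)
\]
show that the label of $e_I$ depends only on $I$; call it $w(I)$. Nothing lies beyond a leg, so $w\leq0$ on singletons. If $I\subsetneq I'$ and $w(I)\geq0$, then in $G(P_{I'},P_I)$ a member of $L$ lies beyond $e_{I'}$, so $w(I')=+$. Thus $(q,w)$ is a sign pair.

By (a) and (b), a general member $V$ of $\sigma(G)$ has the form $V(\delta,y)$ for this pair. Moreover $d(V)$ is the number of labels equal to $0$, which is the dimension of the cell of Step 1. By Lemma \ref{L:cells}, the two cells agree. Finally, the labels recover the sign pair from the stability condition of Step 1, which gives uniqueness.
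\end{proof}

\begin{proof}[Proof of Corollary \ref{C:smyth}]
Put $q(P)=-$ if $|P|\leq m$ and $w(I)=-$ if $\sum_{i\in I}a_i\leq1$, and let all other values be $+$. The curves of Theorem \ref{T:gorenstein} are then the $(m,\A)$-stable curves of \cite[Definition 3.7]{S1}, with condition (3) there read as a condition on distinguished points. There are no zeros, so the stack is proper over $\Z$. Uniqueness follows from the Main Result.

It remains to find the vector fields which vanish at the markings. They vanish on the rational tails, and hence at $m+1$ or more smooth points of the minimal elliptic subcurve $Z$. By \cite[Proposition 2.3]{S1} and the proof of Lemma \ref{L:aut}, they are zero unless $Z$ has a cusp in characteristic $2$ or $3$, or a tacnode in characteristic $2$.

On a cuspidal curve, let $u$ be an affine coordinate on the smooth locus, so that $u^{-2}$ and $u^{-3}$ generate the maximal ideal of the cusp. A field $g(u)\,\partial/\partial u$ is regular exactly when $g$ is a combination of $1,u,u^3$ in characteristic $3$, or of $1,u,u^2,u^4$ in characteristic $2$. So a nonzero field has at most three, respectively four, zeros in the smooth locus. These bounds are attained by $u^3-u$ and $u^4-u$.

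On a tacnodal curve in characteristic $2$, a vector field is a pair of regular fields on the two components whose coefficients agree to first order at the tacnode. Suppose that it vanishes on one component. On the other it then has a double zero and a further zero, so it vanishes there too. Thus a nonzero field has at most four zeros.

Hence there are no nonzero vector fields in characteristic $3$ if $m\geq3$, and none in characteristic $2$ if $m\geq4$. In the remaining cases, divide $[n]$ into $m+1$ blocks and choose $m+1$ roots of $u^3-u$, respectively $u^4-u$, on a cuspidal curve. Place one block at each root if its weight is at most one, and otherwise place its markings at distinct points of a line attached there. The result is $(m,\A)$-stable and has a nonzero vector field.
\end{proof}

\begin{thebibliography}{BKN}
\bibitem[A1]{A1} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013), 2349--2402.
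\bibitem[A2]{A2} J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. 1 (2014), 489--531.
\bibitem[AHR]{AHR} J. Alper, J. Hall, D. Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162, version of March 2025.
\bibitem[AHH]{AHH} J. Alper, D. Halpern-Leistner, J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023), 949--1038.
\bibitem[BDP]{BDP} L. Battistella, A. Di Lorenzo, M. Pernice, \emph{The unbearable projectivity of being a good moduli space of Gorenstein curves of genus one with non-colliding markings}, arXiv:2610.08742.
\bibitem[BB]{BB} V. Blankers, S. Bozlee, \emph{On compactifications of $\M_{g,n}$ with colliding markings}, arXiv:2208.09745.
\bibitem[BKN]{BKN} S. Bozlee, B. Kuo, A. Neff, \emph{A classification of modular compactifications of the space of pointed elliptic curves by Gorenstein curves}, Algebra Number Theory 17 (2023), 127--163.
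\bibitem[HL]{HL} Y. Hu, J. Li, \emph{Genus-one stable maps, local equations, and Vakil--Zinger's desingularization}, Math. Ann. 348 (2010), 929--963.
\bibitem[KM]{KM} S. Keel, S. Mori, \emph{Quotients by groupoids}, Ann. of Math. 145 (1997), 193--213.
\bibitem[LP]{LP} Y. Lekili, A. Polishchuk, \emph{A modular compactification of $\M_{1,n}$ from $A_\infty$-structures}, J. Reine Angew. Math. 755 (2019), 151--189.
\bibitem[NW]{NW} A. Neff, J. Wise, \emph{Residues and Gorenstein contractions of genus one curves}, preprint.
\bibitem[P]{P} A. Polishchuk, \emph{Moduli spaces of nonspecial pointed curves of arithmetic genus $1$}, arXiv:1603.01238.
\bibitem[RSW]{RSW} D. Ranganathan, K. Santos-Parker, J. Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry, I}, Geom. Topol. 23 (2019), 3315--3366.
\bibitem[S1]{S1} D. I. Smyth, \emph{Modular compactifications of the space of pointed elliptic curves I}, Compos. Math. 147 (2011), 877--913; arXiv:0808.0177.
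\bibitem[S2]{S2} D. I. Smyth, \emph{Towards a classification of modular compactifications of $\M_{g,n}$}, Invent. Math. 192 (2013), 459--503; arXiv:0902.3690.
\bibitem[T]{T} M. Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom. 19 (2010), 603--677.
\end{thebibliography}
\end{document}
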